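\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\sm}{\mathsf m}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
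\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\title[Bismut Hermitian--Einstein metrics on complex simple Lie groups]{Complete Bismut Hermitian--Einstein metrics with full holonomy on complex simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct complete non-K\"ahler pluriclosed metrics with vanishing Bismut Ricci form on every complex simple Lie group $G$. One of them has a closed formula, built from Donaldson's Bott--Chern form, and specializes to the Chamseddine--Volkov/Maldacena--Nu\~nez metric when $G=\mathrm{SL}(2,\C)$. A metric that is bi-invariant under a maximal compact subgroup has a scale-invariant flux $c$. We prove that a complete solution with flux $c\neq0$ exists if and only if $|c|\leq1$. For polar solutions with non-zero flux we show that completeness is automatic, that the explicit metric is the only one with $c=1$ up to scale, and that the Bismut holonomy is the whole group $\SU(\dim_\C G)$.
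\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric is called \emph{Bismut Hermitian--Einstein} (BHE) if $dd^c\omega=0$ and the Ricci form $\rho^B$ of its Bismut connection is zero. The K\"ahler solutions are the Calabi--Yau metrics. All solutions are fixed points of the pluriclosed flow and steady generalized Ricci solitons \cite{GJS}. In complex dimension $n$ their restricted Bismut holonomy lies in $\SU(n)$, and one would like to know how often a non-K\"ahler solution attains the whole group. This never happens on a compact manifold \cite[Prop.~2.6]{ABLS}, so the recent compact examples of \cite{ALL,ALLR,PR2} all have reduced holonomy.

Complete examples with full holonomy exist on the affine quadric $Q_3$. Podest\`a and Raffero \cite{PR}, and independently Foscolo and Garcia-Fernandez \cite{FG}, proved that the $\mathrm{SO}(4)$-invariant BHE metrics on $Q_3$ form a family with parameter $c\in[0,1]$. It starts at the Stenzel metric \cite{S} and ends at the explicit metric of Chamseddine--Volkov and Maldacena--Nu\~nez \cite{CV,MN}. The family was first described in supergravity \cite{BGMPZ,MM}. As observed in \cite{PR}, the construction gives nothing on the higher dimensional quadrics, where invariant pluriclosed metrics are K\"ahler.

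We show that the phenomenon belongs to $Q_3$ as the group $\mathrm{SL}(2,\C)$, and that it occurs on every complex simple Lie group. Let $G$ be such a group, connected and of complex dimension $n$, and let $K$ be a maximal compact subgroup. Put $\fp=i\fk$ and choose a maximal abelian subspace $\fa\subset\fp$. We call a Hermitian metric $g$ on $G$ \emph{invariant} if it is preserved by left and right translations by $K$. We call it \emph{polar} if in addition $\exp\fa$ meets the $K\times K$-orbits orthogonally, which is automatic in rank one. The torsion $\cH=-d^c\omega$ of an invariant metric restricts to a bi-invariant form on $K$, so
\[
\cH(\kappa_1,\kappa_2,\kappa_3)=c\,g([\kappa_1,\kappa_2],\kappa_3),\qquad \kappa_i\in\fk,
\]
for a real number $c$, which we call the \emph{flux}. It is scale-invariant, and for $\mathrm{SL}(2,\C)$ it is the parameter of \cite{PR} up to sign. The condition $|c|=1$ says that $K$ inherits its flat Cartan--Schouten structure.

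Write the elements of $G$ as $\gamma=ke^X$ with $k\in K$ and $X\in\fp$. Let $\sigma=\gamma^{-1}d\gamma$, let $(\cdot,\cdot)$ be an $\Ad K$-invariant Hermitian product on $\fg$, and set
\begin{equation}\label{gstar}
g_*\coloneqq\bigl((1+w'(\ad X))\,\sigma,\ \sigma\bigr),\qquad w(t)\coloneqq t\coth t-1.
\end{equation}

\begin{theorem}\label{main}
The following statements hold on every connected complex simple Lie group $G$.
\begin{enumerate}[i)]
\item The tensor $g_*$ is a complete polar BHE metric with flux $1$.
\item Let $c\neq0$. A complete invariant BHE metric with flux $c$ exists if and only if $|c|\leq1$, and then it can be chosen polar.
\item Every polar BHE metric on $G$ with non-zero flux is complete.
\item Every polar BHE metric on $G$ with flux $1$ is a constant multiple of $g_*$.
\item Polar BHE metrics with different non-zero values of $|c|$ are not holomorphically homothetic.
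\item Every polar BHE metric on $G$ with non-zero flux has Bismut holonomy $\SU(n)$.
\end{enumerate}
\end{theorem}

Thus each $G$ carries a continuum of complete non-K\"ahler BHE metrics with full holonomy, on a manifold diffeomorphic to $TK$. They are steady gradient solitons and are conformally balanced. The dimensions that occur are $n=3,8,10,14,15,21,\dots$, and we have found no published example with full holonomy for $n>3$. Flux zero is the setting of Bielawski \cite{Bie}, who obtained invariant Ricci-flat K\"ahler metrics on $G$ from a real Monge--Amp\`ere equation. We do not treat that case.

\smallskip

The action of $K\times K$ has cohomogeneity $\ell=\operatorname{rank}G$. For $\ell>1$ the ordinary differential equation of \cite{PR} therefore becomes a quasilinear elliptic system, and the proof has to follow a different path.

In Section \ref{sec:prel} we derive $g_*$ from the secondary characteristic form of Donaldson \cite{Do}. We then show that every invariant pluriclosed metric differs from a multiple of $g_*$ by a term determined by an equivariant map $U$ with values in $\fg$. In Section \ref{sec:rho} we find that, for polar metrics, $\rho^B=0$ says exactly that $U$ is harmonic for the Chern Laplacian of the metric it defines. In particular $U=0$ is a solution. The equation also describes a weighted maximal spacelike submanifold of $\R^{\ell,\ell}$, much as in the description of optimal transport in \cite{KMW}.

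Section \ref{sec:ex} contains the analysis. A maximum principle confines $U$ to the Weyl chamber, and this gives $|c|\leq1$ and the rigidity of $g_*$. Completeness comes from a gradient estimate for the pseudo-distance function, an idea of Cheng and Yau \cite{CY} extended to higher codimension in \cite{JX}. Our weight is not of finite Bakry--\'Emery dimension, and this requires an additional argument. For existence we solve Dirichlet problems on large domains (see \cite{Li} for unweighted maximal graphs) and pass to the limit. The interior estimates combine the gradient bound with the generalized metric of \cite{Bis,Str,GJS}. Statements v) and vi) are proved in Sections \ref{sec:lee} and \ref{sec:hol}.

\smallskip

Two features of the rank one picture remain open in higher rank. We prove neither uniqueness nor asymptotics for $0<|c|<1$, and we do not identify the limit of the solutions as $c\to0$.

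\smallskip

\noindent{\bf Notation.} The letter $C$ denotes positive constants that depend only on $G$ and on $(\cdot,\cdot)$, unless further dependence is stated. We write $G_R=\{|X|<R\}\subset G$.

\section{Preliminaries}\label{sec:prel}

\subsection{Facts on BHE metrics}
We use $\omega=g(J\cdot,\cdot)$ and $d^c=i(\db-\partial)$. The Lee form is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. The Chern Laplacian is $\Box=\Delta_g-\theta^\sharp$. It equals $4g^{j\bar k}\partial_j\partial_{\bar k}$ in holomorphic coordinates where $\omega=\frac i2g_{j\bar k}dz^j\wedge d\bar z^k$. We quote three results.

\begin{enumerate}
\item[(F1)] A BHE metric satisfies $\Ric+\frac12\mathcal L_{\theta^\sharp}g=\frac14\cH^2\geq0$ \cite[Prop.~2.5]{GJS}.
\item[(F2)] A pluriclosed metric satisfies $d^*\theta+|\theta|^2=\frac16|\cH|^2$ \cite{AI}.
\item[(F3)] There is a universal constant $\kappa_0\neq0$ with the following property. Let $g$ be BHE and let $\beta$ be a $(2,0)$-form with $\db\beta=\partial\omega$. Then the metric
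\[
\|Z+\zeta\|^2=|Z|_g^2+|\zeta+\kappa_0\,\iota_Z\beta|_g^2
\]
on the holomorphic bundle $T^{1,0}\oplus\Lambda^{1,0}$ has Chern curvature with zero $\omega$-trace \cite[Thm.~2.9]{Bis}, \cite[\S3]{GJS}.
\end{enumerate}
In (F3), the form $\beta$ serves to split the twisted holomorphic bundle of \cite{GJS}. By the Bochner formula, $\sum\|s_i\|^2$ and its logarithm are $\Box$-subharmonic for any holomorphic sections $s_i$ without common zeros.

\subsection{Invariant tensors}
Let $y\mapsto y^*$ be the antilinear involution of $\fg$ that fixes $\fp$. Then $(y,y')=\ip{y,y'^*}$ for an invariant bilinear form $\ip{\cdot,\cdot}$ that is positive on $\fp$. We regard the roots as vectors in $\fa$ and write $\cC$ for the closed positive chamber and $W$ for the Weyl group. Since $G$ is simple, there is $\delta>0$ with
\begin{equation}\label{acute}
\ip{y,y'}\geq\delta|y||y'|,\qquad y,y'\in\cC.
\end{equation}

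Let $H_1,\dots,H_\ell$ be an orthonormal basis of $\fa$, and put $\fh=\fa^\C$. Choose unit root vectors with $E_\alpha^*=E_{-\alpha}$, so that $[E_\alpha,E_{-\alpha}]=\alpha$. The $H_j$ and the $E_\alpha$ form a unitary basis $\{e_a\}$ of $\fg$. Let $Z_y$ be the left-invariant holomorphic vector field with $\sigma(Z_y)=y$. We abbreviate $Z_{e_a},Z_{H_j},Z_{E_\alpha}$ to $Z_a,Z_j,Z_\alpha$.

Put $D=\ad X$. Applying $\partial$ to $e^{2X}=\gamma^*\gamma$ gives
\begin{equation}\label{dX}
\partial X=\frac{D}{1-e^{-2D}}\,\sigma .
\end{equation}
For a regular point $x\in\fa$ we set
\[
t_\alpha=\alpha(x),\qquad \epsilon_\alpha=\frac1{1-e^{-2t_\alpha}}=\frac{1+\coth t_\alpha}2,\qquad\text{so that}\quad \epsilon_\alpha+\epsilon_{-\alpha}=1,\quad \epsilon_\alpha\epsilon_{-\alpha}=-\frac1{4\sinh^2t_\alpha}.
\]
A $K$-equivariant map $\varphi$ from $\fp$ to a complex $K$-module is viewed as a function on $G$ through $X$. By \eqref{dX}, at the point $e^x$ we have
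\begin{equation}\label{deriv}
Z_j\varphi=\bar Z_j\varphi=\tfrac12\partial_j\varphi,\qquad Z_\alpha\varphi=-\epsilon_\alpha E_\alpha\cdot\varphi,\qquad \bar Z_\alpha\varphi=\epsilon_\alpha E_{-\alpha}\cdot\varphi .
\end{equation}
We verify identities at such points; they extend by invariance and continuity.

An invariant $(1,1)$-form corresponds to an equivariant map $A:\fp\to\operatorname{End}\fg$ through $\omega(Z_y,\bar Z_{y'})=\frac i2(Ay,y')$. The associated metric is $(A\sigma,\sigma)$. Since $A(x)$ commutes with the maximal torus, it consists of a block $A_0$ on $\fh$ and of scalars $A_\alpha$ on the root spaces. The metric is polar exactly when $A_0$ is real. For $H\in\fh$, \eqref{deriv} gives
\begin{equation}\label{ZA}
(Z_\alpha A)H=\epsilon_\alpha\bigl(\alpha(A_0H)-\alpha(H)A_\alpha\bigr)E_\alpha,\qquad (Z_{-\alpha}A)E_\alpha=\epsilon_{-\alpha}(A_\alpha\,\alpha-A_0\alpha).
\end{equation}

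An invariant $(1,0)$-form is $\xi=\ip{U,\sigma}$ with $U:\fp\to\fg$ equivariant, and then $U(\fa)\subset\fh$. Define $\sm$ by $(\sm y,y')=\bar Z_{y'}\ip{U,y}$. Its blocks are
\begin{equation}\label{m}
(\sm_0H_j,H_k)=\tfrac12\partial_kU_j,\qquad \sm_\alpha=\epsilon_\alpha\,\alpha(U).
\end{equation}
The real pluriclosed form $\omega_U\coloneqq\frac i2(\partial\bar\xi-\db\xi)$ corresponds to $\sm+\sm^\dagger$. For instance $\omega_X=i\partial\db|X|^2$ has blocks $1$ and $2\epsilon_\alpha t_\alpha$, so it is a K\"ahler form.

\subsection{A pluriclosed metric}
The function $w$ is smooth and even, with $w=\frac{t^2}3-\frac{t^4}{45}+O(t^6)$. It satisfies
\begin{equation}\label{w}
w''=\frac{2w}{\sinh^2t}\geq0,\qquad 1\pm w'=(\coth t\pm1)(t\mp w),\qquad 0<t-w<1\ \text{ for }t>0 .
\end{equation}
Hence $|w'|<1$, and $g_*$ is a polar Hermitian metric. Its fundamental form $\omega_*$ has blocks $1$ and $2\epsilon_\alpha(t_\alpha-w(t_\alpha))$. Let $\chi$ be the bi-invariant $3$-form $([\kappa_1,\kappa_2],\kappa_3)$ on $K$.

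\begin{proposition}\label{prop:BC}
The form $\omega_*$ is pluriclosed, and $-d^c\omega_*|_K=\chi$.
\end{proposition}

\begin{proof}
We follow the construction of secondary forms in \cite{Do}. For $s\in[0,1]$ let
\[
\cA_s=e^{-2sX}\partial e^{2sX}=\frac{1-e^{-2sD}}D\,\partial X,\qquad F_s=\db\cA_s .
\]
Then $\frac d{ds}\cA_s=2(\partial X+[\cA_s,X])$ and $\partial F_s+[\cA_s,F_s]=0$. Therefore $\frac d{ds}\ip{F_s\wedge F_s}=4\db\partial\ip{X,F_s}$. We have $F_0=0$ and $F_1=\db\sigma=0$, so $\int_0^1\ip{X,F_s}\,ds$ is $\partial\db$-closed. Moreover
\[
\ip{X,F_s}=s\,\db\partial|X|^2+\ip{\cA_s\wedge\db X},\qquad \int_0^1\cA_s\,ds=\frac{D+w(D)}{2D}\,\sigma .
\]
By \eqref{dX}, the form $2i\int_0^1\ip{\cA_s\wedge\db X}\,ds$ has blocks $1$ and $2\epsilon_\alpha(t_\alpha+w(t_\alpha))$. It thus equals $2\omega_X-\omega_*$. Consequently
\[
\omega_*=i\partial\db|X|^2-2i\int_0^1\ip{X,F_s}\,ds
\]
is pluriclosed.

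At the identity we have $A=1$ and $Z_yA=\frac13\ad y$. Hence
\[
\partial\omega_*(Z_y,Z_{y'},\bar Z_{y''})=\tfrac i2\bigl((Z_yA)y'-(Z_{y'}A)y-[y,y'],\,y''\bigr)=-\tfrac i6([y,y'],y'').
\]
So $\partial\omega_*|_K=-\frac i2\chi$, which is the second claim.
\end{proof}

\subsection{Invariant pluriclosed metrics}

\begin{proposition}\label{prop:structure}
Every invariant pluriclosed metric has the form $\omega=b\,\omega_*+\omega_{U+iU'}$, where $b\in\R$ and $U,U':\fp\to\fp$ are smooth and equivariant. If the metric is polar, one can take $U'=0$. Moreover $A(0)=\lambda\,\mathrm{Id}$ for some $\lambda>0$, we have $dU(0)=(\lambda-b)\mathrm{Id}$, and the flux is $c=b/\lambda$.
\end{proposition}

\begin{proof}
Since $H^3(G,\R)=H^3(K,\R)=\R[\chi]$, we can choose $b$ so that $\omega'=\omega-b\omega_*$ has $d^c\omega'$ exact. Then $\partial\omega'$ is $d$-exact as well. The manifold $G$ is Stein, so $\partial\omega'=\db\beta$ for a $(2,0)$-form $\beta$. The form $\partial\beta=d\beta-\partial\omega'$ is holomorphic and exact, hence it is the differential of a holomorphic $2$-form. Subtracting that form from $\beta$, we may assume $\partial\beta=0$. Then $\beta=\partial\xi_1$, and the $\partial$-closed form $\omega'+\db\xi_1$ equals $\partial\bar\xi_2$, for $(1,0)$-forms $\xi_1,\xi_2$. Taking real parts and averaging over $K\times K$ gives the decomposition.

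By \eqref{m}, the only non-zero block of $\omega_{iU'}$ is the imaginary part of $A_0$, so this form vanishes in the polar case. Schur's lemma gives the statements on $A(0)$ and $dU(0)$. Finally, exact bi-invariant forms on $K$ vanish, so $\cH|_K=b\chi$.
\end{proof}

Inversion in $G$ preserves the classes of invariant and of polar metrics, and changes the sign of the flux. When $c\neq0$ we may therefore normalize
\[
b=1,\qquad c=1/\lambda,
\]
and we do so from now on. On $\fa$ we put
\[
V=x+U,\qquad u_\alpha=\alpha(U),\qquad v_\alpha=\alpha(V),\qquad Q_\alpha=v_\alpha^2-w(t_\alpha)^2 .
\]
We often drop the subscript $\alpha$ and write $w$ for $w(t_\alpha)$. With this notation
\begin{equation}\label{blocks}
A_\alpha=2\epsilon_\alpha(v-w),\qquad A_\alpha A_{-\alpha}=\frac Q{\sinh^2t},\qquad S\coloneqq\re A_0=\tfrac12(dV+dV^{\mathsf T}).
\end{equation}
Positivity of the metric gives $S>0$, and $v_\alpha>w(t_\alpha)$ whenever $t_\alpha>0$.

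\section{Computation of the Bismut--Ricci form}\label{sec:rho}

\subsection{The Chern Laplacian}
Let $(a^{kl})=\re(A_0^{-1})$, which is $S^{-1}$ in the polar case. Define
\[
L=a^{kl}\partial_k\partial_l+\sum_{\alpha>0}\frac{2v_\alpha}{Q_\alpha}\,\partial_\alpha,\qquad
F(t,u)=u\left(\frac{\coth t+1}{t-w+u}+\frac{\coth t-1}{t+w+u}\right),
\]
where $\partial_\alpha$ is the derivative along the vector $\alpha$.

\begin{lemma}\label{lem:box}
For an invariant function $f$ we have $\Box f=Lf$. Applying $\Box$ to the components of $U:G\to\fp$, we have
\begin{equation}\label{boxU}
\Box U=LU-\sum_{\alpha>0}F(t_\alpha,u_\alpha)\,\alpha=LV+\sum_{\alpha>0}\Bigl(\frac{2ww'}Q-2\coth t\Bigr)\alpha .
\end{equation}
\end{lemma}

\begin{proof}
On the functions considered here, $\Box=a^{kl}\partial_k\partial_l+4\sum_\alpha A_\alpha^{-1}Z_\alpha\bar Z_\alpha$ at $e^x$, the sum running over all roots. We have $\bar Z_yf=\frac12\ip{\nabla f,y^*}$. Hence \eqref{deriv}, \eqref{ZA} and \eqref{m} give
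\[
Z_\alpha\bar Z_\alpha f=\tfrac12\epsilon_\alpha\partial_\alpha f,\qquad
Z_\alpha\bar Z_\alpha U_j=((Z_\alpha\sm)H_j,E_\alpha)=\epsilon_\alpha\bigl(\tfrac12\partial_\alpha U_j-\epsilon_\alpha u_\alpha\,\alpha(H_j)\bigr).
\]
Adding the terms of $\alpha$ and $-\alpha$ proves $\Box f=Lf$ and the first equality in \eqref{boxU}. The second follows from $Lx=\sum_{\alpha>0}\frac{2v}Q\alpha$ and from the identity
\[
F(t,u)=2\coth t-\frac{1+w'}{v-w}-\frac{1-w'}{v+w}=2\coth t-\frac{2v+2ww'}Q,
\]
which is a consequence of \eqref{w}.
\end{proof}

\subsection{The Bismut Ricci form}
In the holomorphic frame the Bismut connection is
\begin{equation}\label{bismut}
\nabla^B_{Z_y}Z_{y'}=Z_{y''},\qquad y''=A^{-1}(Z_{y'}A)y+[y,y'].
\end{equation}
Since $G$ is unimodular, the unit section $(\det A)^{-1/2}Z_1\wedge\dots\wedge Z_n$ has connection form $\eta-\bar\eta$, where $\eta$ is the $(1,0)$-form
\[
\eta(Z_y)=\sum_a\bigl(A^{-1}(Z_aA)y,e_a\bigr)-\tfrac12Z_y\log\det A .
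\]
It follows that
\begin{equation}\label{rhotheta}
\rho^B=i\,d(\eta-\bar\eta),\qquad \theta=\tfrac12\,d\log\det A-\eta-\bar\eta .
\end{equation}

\begin{proposition}\label{prop:equation}
If the invariant metric $\omega_*+\omega_{U+iU'}$ is BHE, then $\Box U=0$. A polar metric $\omega_*+\omega_U$ is BHE if and only if
\begin{equation}\label{equation}
\Box U=0,
\end{equation}
and in that case $\eta=0$.
\end{proposition}

\begin{proof}
Write $\eta=\ip{\Xi,\sigma}$ with $\Xi$ equivariant. We compute $\Xi_j=\eta(Z_j)$.

Put $\tilde V=V+iU'$, so that $A_0$ has entries $A_{j\bar l}=\frac12(\partial_l\tilde V_j+\partial_j\overline{\tilde V_l})$. This block contributes
\[
\tfrac12A^{k\bar l}\bigl(\partial_kA_{j\bar l}-\tfrac12\partial_jA_{k\bar l}\bigr)=\tfrac14a^{kl}\partial_k\partial_l\tilde V_j+\tfrac18A^{k\bar l}\partial_j\bigl(\partial_k\overline{\tilde V_l}-\partial_l\tilde V_k\bigr),
\]
and the last term is purely imaginary. By \eqref{ZA} and \eqref{blocks}, a pair of roots $\pm\alpha$ contributes
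\[
\frac vQ\,\alpha(A_0H_j)-\alpha(H_j)\coth t-\frac14\partial_j\log\frac Q{\sinh^2t}.
\]
Since $\re\alpha(A_0H_j)=\frac12(\partial_\alpha V_j+\partial_jv)$, the real part of this expression is
\[
\frac v{2Q}\,\partial_\alpha V_j+\Bigl(\frac{ww'}{2Q}-\frac{\coth t}2\Bigr)\alpha(H_j).
\]
Comparison with \eqref{boxU} gives $4\re\Xi=\Box U$.

Now $(\rho^B)^{1,1}=-2\omega_\Xi$ has root blocks $-4\epsilon_\alpha\,\alpha(\re\Xi)$. So $\rho^B=0$ implies $\Box U=0$. If $U'=0$, all the contributions above are real, and $\Box U=0$ gives $\eta=0$.
\end{proof}

Taking $U=0$ shows that $g_*$ is BHE. For this metric $S=1$, so the proper function $|X|$ is the distance from $K$ and $g_*$ is complete. This proves Theorem \ref{main} i).

\begin{remark}
For $g_*$ we have $\det A=\prod_{\alpha>0}(t^2-w^2)/\sinh^2t$. By \eqref{rhotheta}, the soliton potential is $\frac12\log\det A$. The radial density of Haar measure is $\prod_{\alpha>0}\sinh^2t$, and $t^2-w^2\sim2t$ for large $t$. Hence the volume of $G_R$ grows like $R^{(n+\ell)/2}$. For $G=\mathrm{SL}(2,\C)$ and $t=2r$, equation \eqref{equation} becomes the ordinary differential equation of \cite{PR}, and $g_*$ is its solution with $v=r$.
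\end{remark}

\subsection{Polar metrics as spacelike submanifolds}\label{sec:sub}
Let $g$ be polar. Give $\fa\times\fa$ the split metric
\[
\{(x,y),(x',y')\}=\tfrac12\bigl(\ip{x,y'}+\ip{x',y}\bigr),
\]
with flat connection $\mathrm D$. The map $P(x)=(x,V(x))$ is a spacelike embedding with induced metric $S$. For a normal vector $\zeta$ we write $|\zeta|^2=-\{\zeta,\zeta\}\geq0$. With $t=\alpha(x)$ and $v=\alpha(y)$, define on the region where $t>0$ and $v>w(t)$ for all $\alpha>0$
\[
\Phi(x,y)=\sum_{\alpha>0}\Bigl(\tfrac12\log(v^2-w(t)^2)+\log\sinh t\Bigr).
\]
Its ambient gradient is $\mathrm D\Phi=(2\Phi_y,2\Phi_x)$. Hence \eqref{boxU} reads
\begin{equation}\label{LP}
LP-\mathrm D\Phi=(0,\Box U).
\end{equation}
The function $\Phi$ is concave. Indeed, if a dot denotes the derivative along a vector $Y$, then
\begin{equation}\label{q}
q(Y)\coloneqq-\mathrm D^2\Phi(Y,Y)=\sum_{\alpha>0}\left(\frac{(\dot v-\dot w)^2}{2(v-w)^2}+\frac{(\dot v+\dot w)^2}{2(v+w)^2}+\frac{ww''\,\dot t^2}Q+\frac{\dot t^2}{\sinh^2t}\right).
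\end{equation}

Assume now that \eqref{equation} holds. The operator $L-\Delta_S$ is a vector field, and $\Delta_SP$ is the mean curvature vector $\vec H$. The tangential and normal parts of \eqref{LP} therefore give
\[
L=\Delta_S+\nabla\Phi,\qquad \vec H=(\mathrm D\Phi)^\perp .
\]
The Gauss equation then yields, for tangent vectors $Y$,
\begin{equation}\label{gauss}
(\Ric_S-\nabla^2\Phi)(Y,Y)=|\II(Y,\cdot)|^2+q(Y).
\end{equation}
We shall work with the smooth invariant functions
\[
z=\{P,P\}=\ip{x,V},\qquad h=\tfrac12\Box z=\ell+d\Phi(P).
\]
Explicitly,
\begin{equation}\label{h}
h=\ell+\sum_{\alpha>0}\Bigl(2+w-\frac{\psi(t)}Q\Bigr),\qquad \psi\coloneqq w\,(tw'-w)\geq0 .
\end{equation}
In particular $h\leq C(1+|x|)$. Since $S>0$, the map $V$ is monotone, so $z$ is non-negative and increases along rays.

\section{Existence and properties of the solutions}\label{sec:ex}

\subsection{The bound on the flux}

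\begin{lemma}\label{lem:chamber}
Let $g$ be an invariant BHE metric with $b=1$. Assume one of the following:
\begin{enumerate}[(a)]
\item $g$ is defined on $G$ and is complete;
\item $g$ is defined on $G$ and is polar;
\item $g$ is a polar solution on $\overline{G_R}$, with $U=(\mu-1)X$ on $\partial G_R$ for some $\mu\geq1$.
\end{enumerate}
Then $U(x)\in\cC$ for all $x\in\cC$ in the domain.
\end{lemma}

\begin{proof}
Let $\varrho$ be the continuous invariant function with $\varrho(x)=\operatorname{dist}(U(x),\cC)$ for $x\in\cC$. Positivity of $g$ and \eqref{w} give $u_\alpha>-1$ on $\cC$ for every $\alpha>0$. Hence $\varrho$ is bounded.

We claim that at each interior point $x_0\in\cC$ with $\varrho(x_0)>0$ there is a smooth invariant function $f$ that touches $\varrho$ from below and satisfies
\begin{equation}\label{support}
\Box f(x_0)\geq\varrho(x_0)/C .
\end{equation}
Here ``interior'' refers to the domain of $g$; the point $x_0$ may lie on walls of $\cC$.

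Write $U(x_0)=U^++N$, where $U^+$ is the nearest point of $\cC$. Then $N=-\sum_{i\in I}n_i\alpha_i$ for some set of simple roots, with $n_i>0$ and $\alpha_i(U^+)=0$ for $i\in I$. Let $\alpha_j$ be a simple root vanishing at $x_0$. By equivariance, $\alpha_j(U^+)+\alpha_j(N)=0$. If $j\in I$ the first summand is zero, and if $j\notin I$ both are non-negative. So both vanish. It follows that $\alpha(N)=\alpha(U^+)=0$ for every root with $\alpha(x_0)=0$.

Thus $f=\ip{N,U}/|N|$ is invariant under the stabilizer of $x_0$ in $W$. By \cite{Da}, its germ at $x_0$ extends to a smooth invariant function on $G$. Since $\ip{N,\cdot}\leq0$ on $\cC$, this function touches $\varrho$ from below. By Lemma \ref{lem:box} and continuity,
\[
|N|\,\Box f(x_0)=\sum_{t_\alpha>0}F(t_\alpha,u_\alpha)\,\alpha(N),\qquad u_\alpha=u_\alpha^++\alpha(N),\quad u^+_\alpha\coloneqq\alpha(U^+).
\]
By \eqref{w}, on the set $t>0$, $u>w-t$ the function $F$ has three properties:
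\begin{itemize}
\item it increases with $u$;
\item $F(t,u)\leq2u$ when $u\leq0$;
\item it does not increase with $t$ when $u\geq0$.
\end{itemize}
Since $|N|^2=-\sum n_i\alpha_i(N)$, some $i_0\in I$ has $\alpha_{i_0}(N)\leq-|N|/C$. In particular $\alpha_{i_0}(x_0)>0$. The first two properties give
\[
|N|\,\Box f(x_0)\geq2\alpha_{i_0}(N)^2-\sum_{i\in I}n_i\sum_{\alpha>0}F(t_\alpha,u_\alpha^+)\ip{\alpha,\alpha_i},
\]
where we set $F(0,0)=0$.

Fix $i\in I$. The term $\alpha=\alpha_i$ of the inner sum is zero, and the reflection $s_i$ permutes the other positive roots. If $\ip{\alpha,\alpha_i}>0$, then $t_{s_i\alpha}\leq t_\alpha$ and $u^+_{s_i\alpha}=u^+_\alpha\geq0$. By the third property, the terms of $\alpha$ and $s_i\alpha$ have non-positive sum. (If $t_{s_i\alpha}=0$, both terms vanish.) This proves \eqref{support}.

In case (c), $\varrho$ vanishes on the boundary, and \eqref{support} rules out a positive maximum.

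In the other two cases there is a proper invariant function $\phi\geq0$ with $\Box\phi\leq C'(1+\phi)$ in the barrier sense, for some constant $C'$. In case (b) take $\phi=z$. Indeed, $u_\alpha>-1$ gives $z\geq|x|^2-C|x|$, and we can use \eqref{h}. In case (a) take $\phi=(1+\operatorname{dist}(\cdot,K)^2)^{1/2}$. Indeed, by (F1) and the Riccati equation, $\Box\operatorname{dist}(\cdot,K)$ does not increase along minimizing geodesics issuing from $K$.

Suppose that $\sup\varrho>0$, and let $x_\varepsilon$ maximize $\varrho-\varepsilon\phi$. As $\varepsilon\to0$ we have $\varrho(x_\varepsilon)\to\sup\varrho$ and $\varepsilon\phi(x_\varepsilon)\to0$. On the other hand \eqref{support} gives $\varrho(x_\varepsilon)\leq CC'\varepsilon(1+\phi(x_\varepsilon))$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:flux}
An invariant BHE metric on $G$ that is complete or polar has $|c|\leq1$. If it is polar and $c=1$, it is a multiple of $g_*$.
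\end{proposition}

\begin{proof}
We may assume $b=1$. Since $dU(0)=(\lambda-1)\mathrm{Id}$, Lemma \ref{lem:chamber} gives $\lambda\geq1$.

Let $g$ be polar with $\lambda=1$, and suppose that $U\not\equiv0$. The components of $U$ are $\Box$-harmonic, so by Aronszajn's unique continuation theorem \cite{Ar} the map $U$ has a non-zero leading Taylor term $U_d$ at $X=0$. Its degree satisfies $d\geq2$. As $A(0)=1$, the components of $U_d$ are harmonic polynomials on $\fp$. They are orthogonal to linear functions on the unit sphere, so $\ip{X,U_d}$ has mean zero there. But $U_d(\cC)\subset\cC$, and \eqref{acute} then forces $U_d=0$. This contradiction shows that $U\equiv0$.
\end{proof}

This proves Theorem \ref{main} iv) and the necessity in ii).

\subsection{Completeness}
We call a polar solution of \eqref{equation} on $G$ or on $\overline{G_R}$ \emph{admissible} if $U$ maps $\cC$ into $\cC$. In that case $z\geq|x|^2$, and $v_\alpha\geq t_\alpha$ on $\cC$ for $\alpha>0$. By Lemma \ref{lem:chamber}, every polar solution on $G$ is admissible.

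Let $Y=\frac12\nabla z$ be the tangential part of $P$, so that $|Y|^2=z+|P^\perp|^2$. For a constant $s\geq1$ put
\[
\Theta=|Y|^2+s,\qquad \Phi_0=\sum_{\alpha>0}\log\cosh t_\alpha,\qquad \Psi=\log\Theta+2\Phi_0,\qquad \tau=1+\sum_{\alpha>0}\min(v_\alpha,\sinh t_\alpha).
\]
The first three are smooth invariant functions on $G$, and $\tau$ extends from $\cC$ to a continuous invariant function. The function $\Phi_0$ is convex and $\partial_\alpha\Phi_0\geq0$ on $\cC$ for $\alpha>0$. Hence $\Box\Phi_0\geq0$.

\begin{lemma}\label{lem:bochner}
There is a constant $N_0$, depending only on $G$ and $(\cdot,\cdot)$, such that every admissible solution satisfies $|h|\leq C(1+|x|)$ and
\begin{equation}\label{key}
\frac12\Box\log\Theta\ \geq\ \frac{(h-\frac12Y\Psi)^2}{N_0\Theta}-\frac1{z+s}-\frac{C\tau^2}\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous, so we may work in the open chamber. Write $q=q(Y)$. The Bochner formula for $z/2$, together with \eqref{gauss} and $\nabla\Theta=2\nabla_YY$, gives
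\begin{equation}\label{b1}
\frac\Theta2\,\Box\log\Theta=|\nabla Y|^2+|\II(Y,\cdot)|^2+q+Yh-\frac{2|\nabla_YY|^2}\Theta .
\end{equation}

We have $\nabla Y=S+\{\II,P^\perp\}$, so $|\nabla_YY|\leq|\II(Y,\cdot)|\,|P^\perp|+|Y|$. Since $\Theta=|P^\perp|^2+(z+s)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{b2}
\frac{|\nabla_YY|^2}\Theta\leq|\II(Y,\cdot)|^2+\frac\Theta{z+s}.
\end{equation}

The endomorphism $\Pi_0=\mathrm{Id}-Y\otimes Y/\Theta$ lies between $0$ and $\mathrm{Id}$, and $\tr\nabla Y=h-Y\Phi$. Hence
\begin{equation}\label{b3}
|\nabla Y|^2-\frac{|\nabla_YY|^2}\Theta=\tr\bigl(\Pi_0(\nabla Y)^2\bigr)\geq\frac1\ell\bigl(\tr(\Pi_0\nabla Y)\bigr)^2=\frac1\ell\bigl(h-\tfrac12Y\Psi-Y\Phi_1\bigr)^2,
\end{equation}
where $\Phi_1=\Phi-\Phi_0=\sum_{\alpha>0}(\frac12\log Q+\log\tanh t)$.

From \eqref{q} we read off
\[
|\dot Q|\leq C\sqrt q\;Q,\qquad |\dot t|\leq\sqrt q\,\sinh t,\qquad |\dot w|\leq C\sqrt q\,\min(v,\sinh t).
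\]
In particular $(Y\Phi_1)^2\leq Cq$. So the right side of \eqref{b3}, increased by $q/2$, is at least $(h-\frac12Y\Psi)^2/N_0$ for a suitable $N_0$.

Next, $Q\geq t^2-w^2$. The expansions at $t=0$ and $t=\infty$ show that $\psi\leq C(t^2-w^2)$ and $|\psi'|\leq Cw'(t^2-w^2)$ for $t>0$. By \eqref{h} we obtain the bound on $|h|$, and also $|Yh|\leq C\tau\sqrt q$. Thus $q/2+Yh\geq-C\tau^2$. Inserting these inequalities and \eqref{b2} in \eqref{b1} proves \eqref{key}.
\end{proof}

\begin{lemma}\label{lem:gradient}
Let $R\geq1$ and $M\geq1$. If an admissible solution on $\overline{G_R}$ has $z\geq M$ on $\partial G_R$, then $|Y|^2\leq e^{CR}M$ on $\{z\leq M/2\}$.
\end{lemma}

\begin{proof}
Take $s=M$ and $p=16N_0$. Consider a maximum point of $\Psi+p\log(M-z)$ on $\{z<M\}$. Suppose that $|Y|^2\geq M$ there, so that $\Theta\leq2|Y|^2$, and put $r=|Y|^2/(M-z)$. The first order condition gives $\frac12Y\Psi=pr$. The second order condition and \eqref{key} give
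\[
\frac{(pr-h)^2}{N_0}\leq2r+C\tau^2+2p|h|\,r+4pr^2 .
\]
The left side is at least $8pr^2-h^2/N_0$. Therefore $r\leq C(\tau+|h|)\leq e^{CR}$.

In either case $\Theta\leq e^{CR}M$ at the maximum point. The claim follows because $0\leq\Phi_0\leq CR$.
\end{proof}

\begin{proposition}\label{prop:complete}
Every polar BHE metric on $G$ with $b=1$ satisfies $|dz|_g\leq C(1+z)$. In particular it is complete.
\end{proposition}

\begin{proof}
Take $s=1$. Since $z\geq|x|^2$, Lemma \ref{lem:gradient} applies with $R=\sqrt M$ for every $M\geq1$. It gives $\log\Theta\leq C\sqrt{1+z}$.

Put $\varphi=\Theta/(1+z)^2$. For $0<\varepsilon\leq1$ the function $\log\varphi-\varepsilon z$ tends to $-\infty$, so it has a maximum. By \eqref{acute} we have $|V|\leq Cz$ where $|x|\geq1$, and hence $\tau\leq C(1+z)$ everywhere. Dropping the square in \eqref{key}, we find at the maximum point
\[
0\geq-1-\frac C\varphi-\frac{2h}{1+z}+\frac{4|Y|^2}{(1+z)^2}-\varepsilon h .
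\]
Thus $\varphi\leq C(1+\varepsilon\sqrt{1+z})$ at that point. The maximum value is then at most $\log\bigl(C(1+\varepsilon\sqrt{1+z})\bigr)-\varepsilon z$, which is bounded independently of $\varepsilon$. Letting $\varepsilon\to0$ gives $\varphi\leq C$. So $\log(1+z)$ is a proper Lipschitz function, and $g$ is complete.
\end{proof}

This proves Theorem \ref{main} iii).

\subsection{Interior estimates}
Since $G$ is Stein, we can fix an invariant $(2,0)$-form $\beta_*$ with $\db\beta_*=\partial\omega_*$. In this subsection we rescale, so we consider polar solutions $b\,\omega_*+\omega_U$ with $0<b\leq1$. For these $\Box U=0$ still holds, and (F3) applies with
\[
\beta=b\beta_*+\tfrac i2\partial\xi,\qquad \xi=\ip{U,\sigma}.
\]
Let $\cG$ be the Gram matrix, for the metric in (F3), of the holomorphic frame formed by the $Z_a$ and their dual forms. Then $\det\cG=1$, and the lower diagonal block of $\cG$ represents $A^{-1}$. The trace
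\[
\cT=\tr\cG=\tr A+\tr A^{-1}+|\kappa_0|^2\sum_a|\iota_{Z_a}\beta|^2
\]
is invariant and satisfies $\Box\log\cT\geq0$.

By \eqref{deriv}, we have $\partial\xi(Z_\alpha,Z_{-\alpha})=(\epsilon_\alpha+\epsilon_{-\alpha}-1)u_\alpha=0$. Hence the only non-zero components of $\partial\xi$ at $e^x$ are the entries of
\[
B=\tfrac12(dU-dU^{\mathsf T})=dU+b\,\mathrm{Id}-S .
\]
On $\overline{G_R}$, a bound on $\cT$ is therefore equivalent to bounds on $A$, $A^{-1}$ and $B$. By \eqref{m}, it also bounds the full differential of $U$.

\begin{lemma}\label{lem:trace}
On $\overline{G_R}$ we have $\cT\leq C_R\bigl(1+\Box(|X|^2+|U|^2)\bigr)$, with $C_R$ independent of $b\in(0,1]$.
\end{lemma}

\begin{proof}
Since $\omega_X>0$, we have $\tr A^{-1}\leq C_R\,\Box|X|^2$. Since $\Box U=0$, we have $\Box|U|^2=2|dU|_g^2$. Next,
\[
\tr A=bn+2\re\tr\sm\leq n+C(\tr A)^{1/2}|dU|_g ,
\]
so $\tr A\leq C(1+|dU|_g^2)$. Finally,
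\[
\sum_a|\iota_{Z_a}\beta|^2\leq C_R\bigl(\tr A^{-1}+\tr(BS^{-1}B^{\mathsf T})\bigr),\qquad \tr(BS^{-1}B^{\mathsf T})\leq3\bigl(|dU|_g^2+\tr S^{-1}+\tr S\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:interior}
Consider an admissible solution on $\overline{G_R}$ with $b=1$ and $R\geq1$. Let $M=\min_{\partial G_R}z\geq R^2$. Then:
\begin{enumerate}[(a)]
\item $|V|\leq CM$ on $\{z\leq M\}$ and on $\{|x|\leq\delta R/2\}$;
\item the function $\cT$ of the metric $g/M$ is at most $C_R$ on $\{z\leq M/4\}$.
\end{enumerate}
In particular $M\leq C_R\,\lambda$.
\end{lemma}

\begin{proof}
(a) If $|x|\geq\delta R/2$ and $z\leq M$, the bound follows from \eqref{acute}. Let $x\in\cC$ with $|x|\leq\delta R/2$, and choose $x_1\in\cC$ with $|x_1|=R$ and $z(x_1)=M$. By \eqref{acute} and the monotonicity of $V$,
\[
\tfrac{\delta R}2|V(x)|\leq\ip{V(x),x_1-x}\leq\ip{V(x_1),x_1-x}\leq M .
\]

(b) We work with $g/M$, which has $b=1/M$ and potential $\tilde U=U/M$. Put $\tilde z=z/M$. On $\{\tilde z\leq\frac12\}$, the quantities $|\tilde U|$, $|\Box\tilde z|$ and $|d\tilde z|$, computed with $g/M$, are at most $C_R$. This follows from (a) and Lemmas \ref{lem:bochner} and \ref{lem:gradient}. At a maximum point of
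\[
\log\cT+2\log(\tfrac12-\tilde z)+|X|^2+|\tilde U|^2,
\]
Lemma \ref{lem:trace} gives $\cT\leq C_R(\frac12-\tilde z)^{-2}$. This proves (b). At the identity it says that $nM/\lambda\leq C_R$.
\end{proof}

The use of $\cG$ for higher regularity is due to Streets \cite{Str}. We need the following local version.

\begin{lemma}\label{lem:EK}
Suppose that $\cT\leq\Lambda$ on a coordinate ball of radius $2\rho\leq1$ in $\overline{G_R}$. Then $\rho^\nu[A]_{C^\nu}\leq C'$ on the concentric ball of radius $\rho$, where $\nu\in(0,1)$ and $C'$ depend only on $\Lambda$, $R$ and the chart.
\end{lemma}

\begin{proof}
The operator $\Box$ is uniformly elliptic, and $\cG$ takes values in a compact set of positive matrices. By the Hermitian form of \cite[Lemma 17.13]{GT}, there are finitely many constant vectors $s_k$ such that:
\begin{itemize}
\item $\cG^{-1}=\sum c_k\,s_ks_k^\dagger$, with functions $c_k$ bounded between two positive constants;
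\item the functions $f_k=s_k^\dagger\cG s_k$ determine $\cG$.
\end{itemize}
By (F3), $\Box f_k\geq0$. Since $\det\cG=1$, we have $\tr(\cG(\gamma)^{-1}\cG(\gamma'))\geq2n$ for all points $\gamma,\gamma'$. This means that
\[
\sum_kc_k(\gamma)\bigl(f_k(\gamma)-f_k(\gamma')\bigr)\leq0 .
\]
These two inequalities are the only input of the Evans--Krylov oscillation argument, based on the weak Harnack inequality, in \cite[\S17.4]{GT}. It gives the H\"older estimate for the $f_k$, hence for $A$.
\end{proof}

The matrix $A$ is an affine function of the first derivatives of $U$. So Lemma \ref{lem:EK} and Schauder theory for \eqref{equation} turn local bounds on $\cT$ and $U$ into interior bounds on all derivatives of $U$.

\subsection{The Dirichlet problem}
We return to $b=1$ and consider, for $R\geq1$ and $\mu\geq1$, the problem
\begin{equation}\label{dirichlet}
\omega_*+\omega_U>0\ \text{ and }\ \Box U=0\ \text{ on }\overline{G_R},\qquad U=(\mu-1)X\ \text{ on }\partial G_R,
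\end{equation}
for equivariant $\fp$-valued $U$. Its smooth solutions are admissible by Lemma \ref{lem:chamber}.

\begin{lemma}\label{lem:apriori}
For fixed $R$ and $\mu_0$, the smooth solutions of \eqref{dirichlet} with $\mu\leq\mu_0$ have $A^{-1}$ uniformly bounded, and they are bounded in $C^k(\overline{G_R})$ for every $k$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $R$ and $\mu_0$. The maximum principle gives $|U|\leq(\mu-1)R$. Also $z\leq\mu R^2$, with equality on the boundary.

\emph{Step 1: $|Y|\leq C$.} Take $s=1$. At a regular boundary point, $Y$ is an outward normal and $|Y|^2\geq z\geq1$. The boundary of the graph is the sphere $\{(x,\mu x):|x|=R\}$, and $Y$ is orthogonal to it. With $e=x/R$ we can therefore write
\[
Y=(y_1e+y_T,\ y_2e-\mu y_T),\qquad y_T\perp e .
\]
From $\{Y,Y\}=\{Y,P\}=|Y|^2$ we get
\begin{equation}\label{bdry}
y_1y_2-\mu|y_T|^2=|Y|^2=\tfrac R2(\mu y_1+y_2).
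\end{equation}
Hence $y_1,y_2>0$, and $y_1,y_2,|y_T|$ are at most $C|Y|^2$.

On the boundary $v=\mu t$. Let $\Phi_t=\coth t-ww'/Q$ and $\Phi_v=v/Q$. Then $t\Phi_t$, $t\Phi_v$ and $\Phi_t-\mu\Phi_v$ are bounded, also as $t\to0$. Since
\[
Y\Phi=\sum_{\alpha>0}\Bigl(\frac{t\Phi_t\,y_1+t\Phi_v\,y_2}R+(\Phi_t-\mu\Phi_v)\,\alpha(y_T)\Bigr),
\]
we obtain $|Y\Phi|\leq C|Y|^2$. Clearly $|Y\Phi_0|\leq C|Y|^2$ as well.

The boundary sphere has second fundamental form $-S\,P/z$ in $\fa\times\fa$. So $S(\nabla_EY,E)=|Y|^2/z\geq0$ for each unit vector $E$ tangent to it. As $\tr\nabla Y=h-Y\Phi$, it follows that
\[
\tfrac12Y\log\Theta=S(\nabla_YY,Y)/\Theta\leq|h|+|Y\Phi| .
\]
Thus $\frac12Y\Psi\leq C|Y|^2$ at regular boundary points, and by continuity on all of $\partial G_R$.

Fix $p$ larger than this constant. Then $Y(\Psi-pz)<0$ on the boundary, so $\Psi-pz$ attains its maximum in the interior. There $\frac12Y\Psi=p|Y|^2$, and \eqref{key} gives $(p|Y|^2-h)^2\leq C\Theta$. This bounds $|Y|$ at the maximum point, and hence everywhere.

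\emph{Step 2: $\cT\leq C$.} By Step 1 and \eqref{bdry}, on the boundary $y_1,y_2,y_T$ are bounded and $y_1y_2\geq1$. So $y_1\geq1/C$. We have
\[
dV=\mu\,\mathrm{Id}\ \text{ on }e^\perp,\qquad dV(y_1e+y_T)=y_2e-\mu y_T .
\]
The vector $y_1e+y_T$ is $S$-orthogonal to $e^\perp$, and its squared $S$-length is $|Y|^2\geq1$. Therefore $dV$ and $S^{-1}$ are bounded on the boundary. So are the numbers $A_\alpha^{\pm1}$, where $A_\alpha=2\epsilon_\alpha(\mu t-w)$. Thus $\cT\leq C$ on $\partial G_R$, and by subharmonicity on $\overline{G_R}$.

\emph{Step 3: higher regularity.} Let $f$ be a component of $U-(\mu-1)X$. It vanishes on the boundary, and by Step 2 both $df$ and $\Box f$ are bounded. Flatten the boundary and apply Krylov's boundary estimate \cite[Thm.~9.31]{GT}. For some $\nu>0$ and each boundary point $\gamma_0$, it gives an affine function $l$ with $|f-l|\leq C\operatorname{dist}(\cdot,\gamma_0)^{1+\nu}$.

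Let $\gamma$ be a point at distance $\rho$ from the boundary, with nearest boundary point $\gamma_0$. By Lemma \ref{lem:EK}, the coefficients of $\Box$ have bounded scale-invariant H\"older norm on the ball of radius $\rho/2$ about $\gamma$. The interior $W^{2,p}$ estimate for $f-l$ then gives $|df-dl|\leq C\rho^\nu$ and $[df]_{C^\nu}\leq C$ on the ball of radius $\rho/4$. Together these estimates bound $U$ in $C^{1,\nu}(\overline{G_R})$, and so they bound $A$ in $C^\nu(\overline{G_R})$. Schauder theory gives the remaining bounds.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
For each $R\geq1$ there is a continuous path $U_\mu$, $\mu\in[1,\infty)$, of smooth solutions of \eqref{dirichlet} with $U_1=0$.
\end{proposition}

\begin{proof}
Solutions of class $C^{2,\nu}$ are smooth by Schauder theory. We show that at any solution the linearization of $U\mapsto\Box U$ is an isomorphism from equivariant $C^{2,\nu}$ maps vanishing on the boundary to equivariant $C^\nu$ maps. It is the sum of $\Box$, which is such an isomorphism, and of a first order operator. So it has index zero, and it is enough to prove that it is injective.

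Let $\dot U$ be in the kernel, and let $\zeta$ be the normal part of $(0,\dot U)$. The normal part of \eqref{LP} is $\vec H-(\mathrm D\Phi)^\perp$. Its first variation gives the Jacobi equation
\[
\Delta^\perp\zeta+\nabla^\perp_{\nabla\Phi}\zeta+\sum_{j,k}\{\II_{jk},\zeta\}\II_{jk}-(\mathrm D_\zeta\mathrm D\Phi)^\perp=0,
\]
where the components refer to an orthonormal frame. Pairing with $\zeta$ and using \eqref{q}, we get
\[
\tfrac12L|\zeta|^2=|\nabla^\perp\zeta|^2+|\{\II,\zeta\}|^2+q(\zeta)\geq0 .
\]
Now $|\zeta|^2=\frac14(A^{-1}\dot U,\dot U)$ is a smooth invariant function on $\overline{G_R}$. It is $\Box$-subharmonic and vanishes on the boundary, so $\dot U=0$.

The implicit function theorem now continues the solution $U_1=0$ to a maximal interval of values of $\mu$. If this interval had a finite endpoint, Lemma \ref{lem:apriori} would give a limiting solution there. Local existence and uniqueness near that solution would then extend the path.
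\end{proof}

\subsection{Global existence}

\begin{theorem}\label{thm:existence}
For every $\lambda\geq1$ there is a polar BHE metric on $G$ with $b=1$ and $A(0)=\lambda\,\mathrm{Id}$.
\end{theorem}

\begin{proof}
Fix $R\geq1$. Along the path of Proposition \ref{prop:dirichlet} we have $A(0)=\lambda(\mu)\,\mathrm{Id}$, where $\lambda(\mu)$ is continuous and $\lambda(1)=1$. Lemma \ref{lem:interior} gives $\lambda(\mu)\geq\mu R^2/C_R$. Hence some admissible solution $U^R$ on $\overline{G_R}$ has $A(0)=\lambda\,\mathrm{Id}$.

Fix $R_0\geq1$ and let $R$ be large. For $1\leq\rho\leq R$, put $M(\rho)=\min_{\partial G_\rho}z$. Lemma \ref{lem:interior}, applied to the restriction of $U^R$ to $\overline{G_\rho}$, gives
\[
\rho^2\leq M(\rho)\leq C_\rho\lambda .
\]
Part (a) of that lemma with $\rho=2R_0/\delta$ bounds $V$, and hence $z$, on $G_{R_0}$ independently of $R$. We can thus choose $R_1\geq R_0$, depending only on $R_0$ and $\lambda$, such that $z\leq M(R_1)/4$ on $G_{R_0}$. Part (b) with $\rho=R_1$ then bounds $\cT$ on $G_{R_0}$ independently of $R$.

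By Lemma \ref{lem:EK} and Schauder theory, a subsequence of the $U^R$ converges smoothly on compact sets as $R\to\infty$. The limit has $A>0$, solves \eqref{equation} on $G$, and has $A(0)=\lambda\,\mathrm{Id}$.
\end{proof}

This metric has flux $1/\lambda$, and it is complete by Proposition \ref{prop:complete}. Its pull-back by inversion has flux $-1/\lambda$. This concludes the proof of Theorem \ref{main} ii).

\begin{remark}
The bounds in the last proof hold for all polar solutions on $G$, uniformly for bounded $\lambda$. By Proposition \ref{prop:flux}, any sequence of such solutions with $b=1$ and $c\to1$ converges to $g_*$ smoothly on compact sets.
\end{remark}

\section{The Lee form}\label{sec:lee}

For a polar BHE metric, Proposition \ref{prop:equation} and \eqref{rhotheta} give $\theta=df$ with $f=\frac12\log\det A$. So the metric is conformally balanced and is a gradient soliton. Since $\eta=0$, its Bismut holonomy group is contained in $\SU(n)$.

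\begin{proposition}\label{prop:lee}
A polar BHE metric on $G$ with $c\neq0$ is not Bismut flat. Two such metrics that are holomorphically homothetic have the same $|c|$.
\end{proposition}

\begin{proof}
The isotropy group at the identity fixes no non-zero covector, so $\theta=0$ along $K$. There $\cH\neq0$, and (F2) gives $\Delta_gf\neq0$. The Hessian of $f|_\fp$ at $0$ is $\Ad K$-invariant, so it is a non-zero multiple of the identity. Hence $K$ is a connected component of the zero set of $\theta$.

A flat metric connection whose torsion is a closed $3$-form has parallel torsion \cite{AF}. If $\nabla^B$ were flat, $\theta$ would therefore be parallel, and so identically zero. This contradicts what we have just shown.

A holomorphic homothety maps $K$ to an $n$-dimensional component of the zero set of the second Lee form. Such a component is a union of $K\times K$-orbits, and every orbit other than $K$ has dimension greater than $n$. So $K$ is mapped to $K$. The homothety invariant $\bigl|\cH|_K\bigr|^2\operatorname{Vol}(K)^{2/n}$ is a fixed positive multiple of $c^2$, and the claim follows.
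\end{proof}

This proves Theorem \ref{main} v).

\section{The Bismut holonomy}\label{sec:hol}

Let $g$ be a polar BHE metric on $G$ with $b=1$. By Proposition \ref{prop:flux}, $\lambda\geq1$. We identify $T^{1,0}G$ with $G\times\fg$. Let $\fn$ be the bundle of normalizers of the Bismut holonomy algebras inside the skew-Hermitian endomorphisms. It is a parallel bundle, and its fibre at the identity contains $\ad\fk$.

If $\hat Y$ is a holomorphic Killing field, both $\nabla^B_{\hat Y}$ and $\mathcal L_{\hat Y}$ preserve the bundle of holonomy algebras. So $\nabla^B_{\hat Y}-\mathcal L_{\hat Y}$ is a section of $\fn$. This is the classical observation of Kostant \cite{Ko}.

\begin{lemma}\label{lem:rankone}
At the identity, $\fn^\C$ contains $E_\alpha\otimes E_\alpha\coloneqq\ip{E_\alpha,\cdot}E_\alpha$ for some long root $\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a long root, of either sign, and let $x$ be regular. The complexified Killing fields generated by $E_\alpha\in\fk^\C$ through right and left translations have, at $e^x$, the values
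\[
Y_R=Z_\alpha-\bar Z_{-\alpha},\qquad Y_L=e^{-t}Z_\alpha-e^t\bar Z_{-\alpha}.
\]
Their Lie derivatives act on the frame as $\ad E_\alpha$ and $0$, respectively. Since $\epsilon_\alpha(Y_R-e^{-t}Y_L)=Z_\alpha$ at $e^x$, the endomorphism
\[
\Lambda=\nabla^B_{Z_\alpha}-\epsilon_\alpha\ad E_\alpha
\]
belongs to $\fn^\C$ at that point. We compute it from \eqref{bismut}, \eqref{ZA} and \eqref{blocks}, using $d\epsilon_\alpha/dt=2\epsilon_\alpha\epsilon_{-\alpha}$. For $H\in\fa$ we find
\[
\Lambda E_{-\alpha}=\epsilon_{-\alpha}A_\alpha S^{-1}\alpha=-\frac{v-w}{2\sinh^2t}\,S^{-1}\alpha,\qquad \Lambda H=\frac{\partial_H(v-w)}{2(v-w)}\,E_\alpha .
\]

Let $\Pi$ be the parallel transport along $s\mapsto e^{sx}$, $0\leq s\leq1$. It commutes with the maximal torus. By \eqref{bismut} and compatibility with the metric, it is real in the basis $\{H_j,E_\alpha\}$. So it preserves $\fa$ and the unit vectors $\hat E_{\pm\alpha}=A_{\pm\alpha}^{-1/2}E_{\pm\alpha}$. The endomorphism $\tilde\Lambda=\Pi\circ\ad E_\alpha\circ\Pi^{-1}$ lies in $\fn^\C$ and satisfies
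\[
\tilde\Lambda\hat E_{-\alpha}=\lambda^{-1/2}\,\Pi\alpha,\qquad \tilde\Lambda H=-\lambda^{-1/2}S(H,\Pi\alpha)\,\hat E_\alpha .
\]

The commutator $[\tilde\Lambda,\Lambda]$ has weight $2\alpha$. As $\alpha$ is long, it is a multiple of $E_\alpha\otimes E_\alpha$. If it is non-zero, we transport it back to the identity and the lemma follows. Let a dot denote the derivative along $\Pi\alpha$. Then
\[
[\tilde\Lambda,\Lambda]\hat E_{-\alpha}=\frac1{2\sqrt\lambda}\left(\frac{(v-w)\,\dot t}{\sinh^2t\,\sqrt{A_{-\alpha}}}-\sqrt{A_\alpha}\,\frac{\dot v-\dot w}{v-w}\right)\hat E_\alpha .
\]

Suppose that this vanishes for both $\alpha$ and $-\alpha$, at all points $x$ of a regular ray on which $t>0$. Using \eqref{blocks}, we obtain
\[
\dot v-\dot w=\frac{(v-w)^2\,\dot t}{\sqrt Q\,\sinh t},\qquad \dot v+\dot w=\frac{(v+w)^2\,\dot t}{\sqrt Q\,\sinh t}.
\]
Near the origin $\Pi$ is close to the identity, so $\dot t\neq0$. Subtracting the two equations gives
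\[
\sqrt{1-\frac{w^2}{v^2}}=\frac{2w}{w'\sinh t}.
\]
As $x\to0$ we have $v/t\to\lambda$. The left side is then $1-\frac{t^2}{18\lambda^2}+o(t^2)$, and the right side is $1-\frac{t^2}{10}+o(t^2)$. Hence $\lambda^2=\frac59$, which contradicts $\lambda\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} vi)]
At the identity, $\fn^\C$ is invariant under $\Ad G$. By Lemma \ref{lem:rankone} it contains $E\otimes E$ for every $E$ in the adjoint orbit $\mathcal O$ of a long root vector. For $E,E'\in\mathcal O$ we have
\[
[E\otimes E,E'\otimes E']=\ip{E,E'}\,(E\otimes E'-E'\otimes E),
\]
and $\ip{E,E'}\neq0$ on a dense subset of $\mathcal O\times\mathcal O$. Since $\mathcal O$ spans $\fg$, it follows that $\fn^\C\supset\mathfrak{so}(\fg)$.

The traceless symmetric endomorphisms form an irreducible $\mathfrak{so}(\fg)$-module, and $E\otimes E$ is one of them. Therefore $\fn^\C\supset\mathfrak{sl}(\fg)$, and the holonomy algebra is an ideal of $\mathfrak{su}(n)$. It is non-zero by Proposition \ref{prop:lee}, so it equals $\mathfrak{su}(n)$. The holonomy group is contained in $\SU(n)$, and hence coincides with it.
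\end{proof}

\end{document}
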